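\documentclass{elsart}
\usepackage{amssymb,amsfonts}

\newcommand{\twomat}[4]{\left(\begin{array}{cc}#1&#2\\#3&#4\end{array}\right)}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{frontmatter}
\title{All congruence-invariant eigenvalue inequalities of Arithmetic-Geometric Mean and Cauchy-Schwarz type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine when $\lambda_k(AB)\le\lambda_k(CD)$ holds throughout a class of positive definite matrices that is closed under direct sums and congruence. The inequality holds for all $k$ as soon as it holds for $k=2$, and it then follows from one quadratic inequality with three scalar parameters. We prove a similar theorem for singular values.
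\end{abstract}
\end{frontmatter}

\section{Introduction}
Our main result describes all the eigenvalue inequalities of a certain form. Call a non-empty class of tuples of square matrices \emph{invariant} if it is closed under direct sums and under simultaneous congruences $X\mapsto S^*XS$ with $S$ invertible. The matrices in one tuple have a common size, which may vary from tuple to tuple. We write $\|u\|_A^2=u^*Au$, and list eigenvalues $\lambda_k$ and singular values $\sigma_k$ starting from the largest.

\begin{theorem}\label{th:1}
Let $\cF$ be an invariant class of quadruples $(A,B,C,D)$ of positive definite matrices. The following are equivalent.
\begin{itemize}
\item[(a)] For all members of $\cF$ and all $k$,
\be
\lambda_k(AB)\le\lambda_k(CD).\label{eq:1}
\ee
\item[(b)] There is a $j\ge2$ such that $\lambda_{2j-2}(AB)\le\lambda_j(CD)$ for all members of size at least $2j-2$.
\item[(c)] There are $s,t>0$ and $q\in\C$ with $|2q-1|\le1$ such that, for all members and all vectors $u,v$,
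\be
s\|qu+(1-q)v\|_A^2+s^{-1}\|(1-q)u+qv\|_B^2\le t\|u\|_C^2+t^{-1}\|v\|_D^2.\label{eq:cert}
\ee
\end{itemize}
In particular, if (\ref{eq:1}) holds on $\cF$ for one value $k\ge2$, then it holds for all $k$.
\end{theorem}

For $C=qA+(1-q)B$ and $D=(1-q)A+qB$ with $q\in[0,1]$, inequality (\ref{eq:1}) is the eigenvalue inequality of Audenaert \cite[Theorem 2]{aud}. He used it to interpolate between the arithmetic-geometric mean (AGM) and Cauchy-Schwarz inequalities for unitarily invariant norms. The case $q=1/2$ is the AGM inequality for singular values of Bhatia and Kittaneh \cite{bk}. In these examples, (\ref{eq:cert}) holds with $s=t=1$ simply because $\|\cdot\|_A^2$ and $\|\cdot\|_B^2$ are convex. Thus, Theorem \ref{th:1} says that every inequality of this form, in any number of matrices, is governed by the same mixing of two vectors.

Audenaert's norm inequality has been reproved and extended in several directions; see \cite{ak,blh,lin,yl,zj}. That work concerns particular families of inequalities, and we know of no earlier characterisation of the valid ones.

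Invariant classes are plentiful. One may take for $A,B,C,D$ any positive linear combinations of positive definite matrices $X_1,\ldots,X_m$, or any Kubo-Ando or Karcher means of them. One may also impose homogeneous constraints such as $X_1\le hX_2$. For linear combinations, and for means of two matrices, the best constant in (\ref{eq:1}) turns out to be given by a convex programme in four real variables.

The value $k=1$ cannot replace $k=2$. Consider the class of all $(G,G,C,D)$ with $D=GC^{-1}G$. The eigenvalues of $CD$ are the squared singular values of $C^{1/2}GC^{-1/2}$, so (\ref{eq:1}) holds for $k=1$. It holds for all $k$ only if $G$ and $C$ commute, because the two sides have the same determinant.

There is a parallel result for singular values.

\begin{theorem}\label{th:2}
Let $\cF$ be an invariant class of pairs $(Z,W)$ of matrices whose numerical ranges do not contain $0$. The following are equivalent.
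\begin{itemize}
\item[(a)] $\sigma_k(Z)\le\sigma_k(W)$ for all members of $\cF$ and all $k$.
\item[(b)] There is a $j\ge2$ such that $\sigma_{2j-2}(Z)\le\sigma_j(W)$ for all members of size at least $2j-2$.
\item[(c)] There is a $2\times2$ contraction $\twomat{r_1}{r_2}{r_3}{r_4}$ such that, for all members and all vectors $u,v$,
\[
\re\, u^*Zv\le\re\,(r_1u+r_2v)^*W(r_3u+r_4v).
\]
\end{itemize}
\end{theorem}

The inequalities of Fan and Hoffman \cite{fh} and of Drury and Lin \cite{dl} for accretive matrices are of this form. Ando's Young inequality \cite{ando} and Drury's theorem on $\sigma_k(AB)$ \cite{drury} are of neither form, and we do not recover them.

Deriving an eigenvalue inequality from a comparison of $2\times2$ block matrices is a familiar device \cite{bk}. Our point is that it never fails: if no such comparison exists, then duality produces a counterexample. Section 2 contains this duality argument. Theorems \ref{th:1} and \ref{th:2} are proved in Sections 3 and 4. In Section 5 we turn to best constants and to norm inequalities.

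\section{Main technical result}
A \emph{compression} of a tuple is obtained by applying $X\mapsto S^*XS$ to each entry, where $S$ is a rectangular matrix of full column rank. Our counterexamples will be built from compressions that approximate Schur complements, or shorted operators \cite{anderson}.

Let $F\subseteq\C^N$ be a subspace of dimension 1 or 2, and let $\varphi$ be a non-zero linear functional on $F$. If $0$ is not in the numerical range of the $N\times N$ matrix $X$, there is a unique $x\in F$ with
\[
y^*Xx=\overline{\varphi(y)}\qquad\mbox{for all }y\in F.
\]
Then $\varphi(x)=\overline{x^*Xx}\neq0$, and we set $[X]:=1/\varphi(x)$. For positive definite $X$, the Cauchy-Schwarz inequality gives
\be
[X]=\min\{\|w\|_X^2:\ w\in F,\ \varphi(w)=1\}.\label{eq:short}
\ee

\begin{lemma}\label{lem:1}
We have $[X^*]=\overline{[X]}$. There are $2N\times2$ matrices $S_\tau$ of rank 2, depending only on $F$, $\varphi$ and $\tau>0$, such that the compressions $X_\tau:=S_\tau^*(X\oplus X)S_\tau$ satisfy, as $\tau\to\infty$,
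\[
\sigma_2(X_\tau)\to|[X]|,\qquad \lambda_2(X_\tau Y_\tau)\to[X][Y].
\]
In the second relation, $X$ and $Y$ are positive definite.
\end{lemma}

\noindent\textit{Proof.}
If $\dim F=1$, choose $w\in F$ with $\varphi(w)=1$. Then $[X]=w^*Xw$, and the columns $w\oplus0$ and $0\oplus w$ give $X_\tau=[X]I$.

If $\dim F=2$, choose a basis $w_1,w_2$ with $\varphi(w_1)=0$ and $\varphi(w_2)=1$. Then $1/[X]$ is the $(2,2)$ entry of the inverse of the matrix $(w_i^*Xw_l)$, which shows that $[X^*]=\overline{[X]}$. With the columns $\tau w_1\oplus0$ and $w_2\oplus0$ we get $X_\tau^{-1}\to\diag(0,1/[X])$. Both limits follow by taking inverses.
\qed

We let a scalar matrix $R=\twomat{r_1}{r_2}{r_3}{r_4}$ act on $\C^n\oplus\C^n$ as $R\otimes I$. For a quadruple $Q=(A,B,C,D)$ of positive definite matrices, put
\[
\cC(Q):=\{R\in\C^{2\times2}:\ R^*(A\oplus B)R\le C\oplus D\}.
\]
This is the unit ball of the norm
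\be
R\mapsto\|(A\oplus B)^{1/2}R\,(C\oplus D)^{-1/2}\|,\label{eq:norm}
\ee
so it is compact and convex. It is unchanged by a congruence of $Q$, and $\cC(Q\oplus Q')=\cC(Q)\cap\cC(Q')$. It is also closed under multiplication by diagonal unitaries on either side. By convexity, therefore,
\be
R\in\cC(Q),\ \ \alpha,\beta\in[0,1]\quad\Longrightarrow\quad\twomat{\alpha r_1}{\beta r_2}{\beta r_3}{\alpha r_4}\in\cC(Q).\label{eq:damp}
\ee
Finally, let $\cU$ be the closed convex set of those $R$ for which all $\re r_i\ge0$ and
\[
\sqrt{\re r_1\,\re r_4}+\sqrt{\re r_2\,\re r_3}\ge1.
\]

\begin{theorem}\label{th:tool}
If $\cC(Q)\cap\cU$ is empty, then some direct sum of copies of $Q$ has a $2\times2$ compression $(A_0,B_0,C_0,D_0)$ with
\[
\lambda_2(A_0B_0)>\lambda_2(C_0D_0).
\]
\end{theorem}

\noindent\textit{Proof of Theorem \ref{th:tool}.}
We begin by separating the two sets. Since $\cC(Q)$ is compact and contains $0$, there is a linear functional $g(R)=\sum_ig_ir_i$ with $\re g<2$ on $\cC(Q)$ and $\re g\ge2$ on $\cU$.

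Adding an imaginary number or a positive number to any $r_i$ does not take us out of $\cU$. Hence all $g_i$ are real and non-negative. For every $x>0$, $\cU$ contains the matrices with entries $(x,0,0,1/x)$ and $(0,x,1/x,0)$. Hence $g_1g_4\ge1$ and $g_2g_3\ge1$. By (\ref{eq:damp}), we can scale down the pairs $(g_1,g_4)$ and $(g_2,g_3)$ while keeping $\re g<2$ on $\cC(Q)$. We may thus assume that
\be
g_1g_4=g_2g_3=1.\label{eq:rank1}
\ee
From now on we only use (\ref{eq:rank1}) and the fact that $g$ has norm less than 2 with respect to (\ref{eq:norm}).

Let $n$ be the size of $Q$. By the Hahn-Banach theorem, there is a $2n\times2n$ matrix $T$ of trace norm $\|T\|_1<2$ such that
\[
g(R)=\tr\left(T\,(A\oplus B)^{1/2}R\,(C\oplus D)^{-1/2}\right)\qquad\mbox{for all }R.
\]
The singular value decomposition gives $T=\sum_{l=1}^{2n}x_ly_l^*$, with $\sum_l\|x_l\|^2=\sum_l\|y_l\|^2=\|T\|_1$. Write
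\[
u_l\oplus v_l:=(C\oplus D)^{-1/2}x_l,\qquad \xi_l\oplus\eta_l:=(A\oplus B)^{1/2}y_l.
\]
Now replace $Q$ by the direct sum of $2n$ copies of itself, and set $u:=\bigoplus_lu_l$, and likewise for $v,\xi,\eta$. Then
\be
\|u\|_C^2+\|v\|_D^2<2,\qquad\|\xi\|_{A^{-1}}^2+\|\eta\|_{B^{-1}}^2<2.\label{eq:small}
\ee
Moreover $g(R)=\xi^*(r_1u+r_2v)+\eta^*(r_3u+r_4v)$, that is,
\[
\xi^*u=g_1,\qquad\xi^*v=g_2,\qquad\eta^*u=g_3,\qquad\eta^*v=g_4.
\]

Let $F$ be the span of $u$ and $v$, let $\varphi(w):=\xi^*w$, and let $\gamma:=1/(g_1g_2)$. By (\ref{eq:rank1}) we have $g_3=\gamma g_1$ and $g_4=\gamma g_2$. The crucial consequence is that $\eta^*w=\gamma\varphi(w)$ for all $w\in F$.

Inserting $u/g_1$ and $v/g_2$ in (\ref{eq:short}), and using (\ref{eq:small}), we find
\[
[C][D]\le\gamma^2\,\|u\|_C^2\,\|v\|_D^2<\gamma^2.
\]
On the other hand, every $w\in F$ with $\varphi(w)=1$ satisfies $1\le\|\xi\|_{A^{-1}}\|w\|_A$ and $\gamma\le\|\eta\|_{B^{-1}}\|w\|_B$. Therefore
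\[
[A][B]\ge\frac{\gamma^2}{\|\xi\|_{A^{-1}}^2\,\|\eta\|_{B^{-1}}^2}>\gamma^2.
\]
So $[A][B]>[C][D]$, and Lemma \ref{lem:1} supplies the required compression.
\qed

\section{Proof of Theorem \ref{th:1}}
We add a fourth condition,
\begin{itemize}
\item[(d)] some $R\in\cU$ belongs to $\cC(Q)$ for every $Q\in\cF$,
\end{itemize}
and show that (a) $\Rightarrow$ (b) $\Rightarrow$ (d) $\Rightarrow$ (c) $\Rightarrow$ (a). The first implication is clear, as $2j-2\ge j$. For the same reason, the validity of (\ref{eq:1}) for one $k\ge2$ implies (b).

\medskip\noindent(b) $\Rightarrow$ (d).
Condition (b) passes to compressions of size at least $2j-2$. Indeed, complete $S$ to an invertible matrix $(S,S')$, apply the congruence by $(S,\varepsilon S')$, and let $\varepsilon\to0$. The limit is the compression by $S$, padded with zeros.

Suppose that $\cC(Q)\cap\cU$ is empty for some $Q\in\cF$. Take the direct sum $(A,B,C,D)$ of $j-1$ copies of the compression provided by Theorem \ref{th:tool}. This is a compression of a member of $\cF$, and
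\[
\lambda_{2j-2}(AB)=\lambda_2(A_0B_0)>\lambda_2(C_0D_0)=\lambda_j(CD),
\]
contrary to (b). So the compact sets $\cC(Q)\cap\cU$ are non-empty. As $\cF$ is closed under direct sums, so is every finite intersection of them, and (d) follows.

\medskip\noindent(d) $\Rightarrow$ (c).
Take $R$ as in (d). If $r_1r_4=0$, we can set $r_1=r_4=0$ by (\ref{eq:damp}) without leaving $\cU$. We do the same with $r_2,r_3$ if $r_2r_3=0$.

Put $\alpha=\sqrt{r_1}\sqrt{r_4}$ and $\beta=\sqrt{r_2}\sqrt{r_3}$, using principal square roots. For $|\theta|,|\theta'|\le\pi/2$ we have $\cos((\theta+\theta')/2)\ge\sqrt{\cos\theta\cos\theta'}$. Hence
\[
\re\alpha\ge\sqrt{\re r_1\re r_4},\qquad\re\beta\ge\sqrt{\re r_2\re r_3},
\]
and so $|\alpha+\beta|\ge1$. After replacing $\beta$ by $-\beta$ if necessary, we also have $|\alpha+\beta|\ge|\alpha-\beta|$. Then $q:=\alpha/(\alpha+\beta)$ satisfies $|2q-1|\le1$.

Choose non-zero $\mu,\nu\in\C$ with $\mu\nu\alpha=r_1$ and $\mu\beta/\nu=r_2$. Since $\alpha^2=r_1r_4$ and $\beta^2=r_2r_3$,
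\[
R=(\alpha+\beta)\,\diag(\mu,\mu^{-1})\,R_q\,\diag(\nu,\nu^{-1}),\qquad R_q:=\twomat{q}{1-q}{1-q}{q}.
\]
We stay within every $\cC(Q)$ if we drop the factor $\alpha+\beta$ and replace $\mu,\nu$ by their moduli. This is (\ref{eq:cert}), with $s=|\mu|^2$ and $t=|\nu|^{-2}$.

\medskip\noindent(c) $\Rightarrow$ (a).
Passing to $(sA,B/s,tC,D/t)$ changes neither product, so we may take $s=t=1$. Then (\ref{eq:cert}) reads $R_q^*(A\oplus B)R_q\le C\oplus D$.

In the basis $(1,\pm1)/\sqrt2$, the matrix $R_q$ becomes $\diag(1,2q-1)$, and $J:=\twomat{0}{1}{1}{0}$ becomes $\diag(1,-1)$. Hence $R_q^*JR_q\ge J$. For every $\tau>0$ we obtain
\be
R_q^*\twomat{A}{-\tau I}{-\tau I}{B}R_q\le\twomat{C}{-\tau I}{-\tau I}{D}.\label{eq:inertia}
\ee
Thus the second block matrix in (\ref{eq:inertia}) has at most as many negative eigenvalues as the first. The Schur complement $B-\tau^2A^{-1}$ shows that the first has as many negative eigenvalues as $AB$ has eigenvalues below $\tau^2$. The same applies to the second matrix and $CD$. As $\tau$ is arbitrary, (\ref{eq:1}) follows.
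\qed

\section{Proof of Theorem \ref{th:2}}
Write $\widetilde Z:=\twomat{0}{Z}{Z^*}{0}$, whose eigenvalues are $\pm\sigma_k(Z)$. Condition (c) states that
\be
\widetilde Z\le R^*\widetilde WR\label{eq:cert2}
\ee
for a contraction $R$. In that case $\widetilde Z-\tau I\le R^*(\widetilde W-\tau I)R$ for all $\tau>0$, and counting positive eigenvalues gives (a). Clearly (a) implies (b).

Now assume (b). As in Section 3, it follows that $\sigma_2(Z_0)\le\sigma_2(W_0)$ for every $2\times2$ compression $(Z_0,W_0)$ of a member of $\cF$. By compactness and direct sums, it is enough to find a contraction satisfying (\ref{eq:cert2}) for one given member $(Z,W)$.

We first check that (\ref{eq:cert2}) has a solution of some norm. Multiplying $Z$ or $W$ by a phase only multiplies the solutions by diagonal unitaries. For this step we may therefore assume that both have positive definite Hermitian part. If $Z=X+iY$ with $X,Y$ Hermitian, then in the basis $(1,\pm1)/\sqrt2$,
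\be
\widetilde Z=\twomat{X}{-iY}{iY}{-X}.\label{eq:had}
\ee
In that basis, $R=\diag(r,0)$ is a solution for all large $r$.

Let $R$ be a solution of least norm $\rho$, and suppose that $\rho>1$. If $R^*R=\rho^2I$, both sides of (\ref{eq:cert2}) have trace zero, so they are equal. Then $\sigma_2(Z_0)=\rho^2\sigma_2(W_0)>\sigma_2(W_0)$ for every $2\times2$ compression of $(Z\oplus Z,W\oplus W)$, which is impossible. So the kernel of $R^*R-\rho^2I$ is one-dimensional.

For $P\in\C^{2\times2}$ define the Hermitian matrix
\[
\Gamma(P):=(P^*P-\rho^2I)\oplus(\widetilde Z-P^*\widetilde WP).
\]
We have $\Gamma(R)\le0$. By the minimality of $\rho$, no $\Gamma(P)$ is negative definite. Consequently, no directional derivative of $\Gamma$ at $R$ is negative definite on the kernel of $\Gamma(R)$. These derivatives form a real linear space. By separation, some non-zero positive semidefinite matrix supported on that kernel is orthogonal to all of them.

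The two diagonal blocks of this matrix can be written as $ww^*$ and as a sum of positive rank-one matrices. Replacing $(Z,W)$ by a direct sum of copies, as in Section 2, we can take the second block to be a single term $\psi\psi^*$. We thus have $w=(w_1,w_2)\in\C^2$ and $\psi=\psi_1\oplus\psi_2$, not both zero, with
\[
R^*Rw=\rho^2w,\qquad\widetilde Z\psi=R^*\widetilde WR\psi,\qquad\re\,(E\psi)^*\widetilde WR\psi=\re\,(Ew)^*Rw
\]
for all $E\in\C^{2\times2}$. Put $w'=Rw$ and $\psi'=R\psi$. Let $E$ run over the matrix units and their multiples by $i$, and then use the first two relations. This gives, for $l,m\in\{1,2\}$,
\be
\psi_l^*(\widetilde W\psi')_m=\overline{w_l}\,w'_m,\qquad\psi_l^*(\widetilde Z\psi)_m=\rho^2\,\overline{w_l}\,w_m.\label{eq:kkt}
\ee

If $w$ were zero, (\ref{eq:kkt}) would give $\psi_1^*Z\psi_1=\psi_2^*Z\psi_2=0$, and hence $\psi=0$. So $w\ne0$, and also $w'\neq0$. By (\ref{eq:kkt}) again, $c_1\psi_1+c_2\psi_2=0$ implies $c_1w_1+c_2w_2=0$. Therefore $\varphi(\psi_l):=w_l$ defines a non-zero functional on the span $F$ of $\psi_1$ and $\psi_2$, and $\varphi(\psi'_l)=w'_l$.

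The second half of (\ref{eq:kkt}) now says that, for all $y\in F$,
\[
y^*Z\psi_2=\rho^2w_1\,\overline{\varphi(y)},\qquad y^*Z^*\psi_1=\rho^2w_2\,\overline{\varphi(y)}.
\]
By the definition of $[Z]$, we get $w_2=\rho^2w_1/[Z]$ and $w_1=\rho^2w_2/\overline{[Z]}$. Hence $|[Z]|=\rho^2$. In the same way, the first half of (\ref{eq:kkt}) gives $|[W]|=1$. Lemma \ref{lem:1} then yields a compression with $\sigma_2(Z_0)>\sigma_2(W_0)$. This contradiction shows that $\rho\le1$.
\qed

\section{Best constants and norm inequalities}
Condition (d) of Section 3 solves the problem of best constants for linear combinations.

\begin{corollary}\label{cor:1}
Let $a,b,c,d$ be non-zero vectors with $m$ non-negative entries. For positive definite $X_1,\ldots,X_m$, let $A=\sum_ia_iX_i$, and define $B,C,D$ likewise. The least $K$ for which
\be
\lambda_k(AB)\le K\lambda_k(CD)\label{eq:K}
\ee
holds for all sizes, all $X_i$ and all $k$ is $K=\kappa^{-4}$. Here $\kappa$ is the maximum of $\sqrt{r_1r_4}+\sqrt{r_2r_3}$ over the matrices $R$ with non-negative entries that satisfy
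\be
R^*\diag(a_i,b_i)R\le\diag(c_i,d_i),\qquad i=1,\ldots,m.\label{eq:sdp}
\ee
If $\kappa=0$, no finite $K$ exists. No smaller constant is valid even for the second eigenvalue of $2\times2$ matrices.
\end{corollary}

\noindent\textit{Proof.}
A complex matrix $R$ lies in all the sets $\cC(Q)$ exactly when it satisfies (\ref{eq:sdp}). The solutions of (\ref{eq:sdp}) form a convex set that is closed under complex conjugation, and hence under taking entrywise real parts. Multiplying $C$ and $D$ by $K^{1/2}$ multiplies this set by $K^{1/4}$. By (d), inequality (\ref{eq:K}) therefore holds if and only if $K^{1/4}\kappa\ge1$. The last statement follows from Theorem \ref{th:tool}, because the class is closed under compressions.
\qed

The maximisation defining $\kappa$ is a semidefinite programme. The same formula for $K$ applies when $A,B,C,D$ are the matrices $X^{1/2}f_l(X^{-1/2}YX^{-1/2})X^{1/2}$, $l=1,\ldots,4$, for positive functions $f_l$. This includes all Kubo-Ando means. Since a congruence makes $X$ and $Y$ diagonal, the constraints (\ref{eq:sdp}) then become
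\[
R^*\diag(f_1(x),f_2(x))R\le\diag(f_3(x),f_4(x)),
\]
for all $x$ that are allowed as eigenvalues of $X^{-1}Y$.

Here are two cases in which the best constant has a closed form.

\begin{corollary}\label{cor:2}
(i) Let $A,B>0$ satisfy $h^{-1}B\le A\le hB$. For $q\in[0,1]$ let $C(q)=qA+(1-q)B$. Then
\[
\lambda_k(AB)\le\lambda_k(C(q)C(1-q))\le\left(1+q(1-q)\frac{(h-1)^2}{h}\right)^2\lambda_k(AB).
\]
(ii) Let $X>0$ and $-\delta X\le Y\le\delta X$. For $\theta\in[0,1]$,
\[
\sigma_k(X+i\theta Y)\le\sigma_k(X+iY)\le\frac{1+\delta^2}{1+\theta^2\delta^2}\;\sigma_k(X+i\theta Y).
\]
Both upper constants are best possible.
\end{corollary}

The left inequality in (i) is Audenaert's. For $\theta=0$, part (ii) consists of the inequalities of \cite{fh} and \cite{dl}.

\noindent\textit{Proof.}
We work in the basis $(1,\pm1)/\sqrt2$, with $R=\diag(1,\theta)$.

(i) Put $\theta=2q-1$, $\delta=(h-1)/(h+1)$, $X=(A+B)/2$ and $Y=(A-B)/2$, so that $-\delta X\le Y\le\delta X$. The upper constant is $L^2$, where $L=(1-\theta^2\delta^2)/(1-\delta^2)$. We have
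\[
L(A\oplus B)-R^*(C(q)\oplus C(1-q))R=(L-\theta^2)\twomat{\delta^2X}{Y}{Y}{X}\ge0,
\]
and Theorem \ref{th:1} applies. For sharpness, take $F=\C^2$, $\varphi(w)=w_1+w_2$, $A=\diag(h,1)$ and $B=\diag(1,h)$. Then $[C(q)]=[C(1-q)]=L[A]=L[B]$, and we can use Lemma \ref{lem:1}.

(ii) Let $Z_\theta=X+i\theta Y$, and let $L$ be the upper constant. By (\ref{eq:had}),
\[
R^*\widetilde Z_1R-\widetilde Z_\theta=0\oplus(1-\theta^2)X,\qquad
LR^*\widetilde Z_\theta R-\widetilde Z_1=(1-L\theta^2)\twomat{\delta^2X}{iY}{-iY}{X}.
\]
Both matrices are positive semidefinite, so Theorem \ref{th:2} applies. For sharpness, take the same $F$ and $\varphi$, with $X=I$ and $Y=\diag(\delta,-\delta)$. Then $[Z_\theta]=(1+\theta^2\delta^2)/2$.
\qed

We end with the corresponding question for unitarily invariant norms. It is easier, and is decided by scalars.

\begin{theorem}\label{th:norm}
Let $\cF$ be as in Theorem \ref{th:1}. The inequality
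\[
|||A^{1/2}B^{1/2}|||^2\le|||C|||\;\;|||D|||
\]
holds for all members of $\cF$ and all unitarily invariant norms if and only if $\|w\|_A\|w\|_B\le\|w\|_C\|w\|_D$ for all members and all vectors $w$.
\end{theorem}

\noindent\textit{Proof.}
Necessity follows by passing to $1\times1$ compressions. Conversely, apply the scalar inequality to direct sums. This gives
\[
\tr(PA)\,\tr(PB)\le\tr(PC)\,\tr(PD)\qquad\mbox{for all }P\ge0.
\]
Let $P$ range over the positive semidefinite matrices in the unit ball of the dual norm. The AGM inequality \cite{bk} and the minimax theorem \cite{sion} yield
\begin{eqnarray*}
2\,|||A^{1/2}B^{1/2}|||&\le&\inf_{s>0}\,\max_P\,\tr P(sA+s^{-1}B)\\
&=&2\max_P\left(\tr(PA)\,\tr(PB)\right)^{1/2}\ \le\ 2\,|||C|||^{1/2}\,|||D|||^{1/2}.
\end{eqnarray*}
\qed

The norm inequality of \cite[Theorem 1]{aud} corresponds to the scalar inequality $ab\le(qa+(1-q)b)((1-q)a+qb)$.

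\end{document}
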